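\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}
\tikzset{int/.style={circle,draw,fill,inner sep=1.4pt},ext/.style={circle,draw,inner sep=1.8pt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mF}{\mathrm{F}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\EGC}{\mathrm{EGC}}
\newcommand{\fEGC}{\mathrm{fEGC}}

\begin{document}
\title{The extra differential on hairy graph complexes -- adding a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \v Zivkovi\'c's theorem that the hairy graph complex, with the extra differential that turns a hair into an edge, has at most one cohomology class. We add one external vertex to every graph. The resulting complex is acyclic for a simple reason, and its difference from the hairy complex is computed by splitting the new vertex. The proof is self-contained and treats both parities together.
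\end{abstract}

\maketitle

\section{Introduction}

A graph complex is spanned by isomorphism classes of graphs, and its differential $\delta$ splits a vertex in two. The \emph{hairy graph complexes} $\HGC_{m,n}$ are spanned by connected graphs with external legs, called hairs. For $n-m\geq 3$ they compute the rational homotopy of the space of long embeddings $\mathbb D^m\to\mathbb D^n$ modulo immersions \cite{FTW}. Up to degree shifts they depend only on the parities of $m$ and $n$. Their cohomology is unknown in all four cases.

Khoroshkin, Willwacher and \v Zivkovi\'c \cite{DGC1,DGC2} study graph cohomology by deforming $\delta$ to a differential with almost no cohomology. The classes of $\delta$ then have to cancel in pairs in a spectral sequence. Alternating between two such pairings produces strings of new classes; this is their ``waterfall mechanism''. For even $m$ they found a suitable deformation and proved that it is acyclic. For odd $m$ they proposed $\delta+\Delta$, where $\Delta$ attaches the free end of a hair to another vertex, and left acyclicity as \cite[Conjecture 1]{DGC2}. \v Zivkovi\'c settled the question as follows.

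\begin{thm}[{\cite[Theorem 1.1]{DGC3}}]
\label{thm:main}
Let $n\in\Z$.
\begin{itemize}
\item If $n$ is odd, then $\left(\HGC_{-1,n},\delta+\Delta\right)$ is acyclic.
\item If $n$ is even, then $H\left(\HGC_{-1,n},\delta+\Delta\right)$ is spanned by one non-zero class, that of the star $\sigma_3$ with one vertex and three hairs.
\end{itemize}
\end{thm}

The theorem is stated in \cite{DGC3} for $n=1$ and $n=0$, which represent the two parities. It has since been used to construct extra differentials on Kontsevich's non-hairy complexes \cite{SED,TZ}.

The only earlier proof we know is that of \cite{DGC3}. It computes the cohomology of $\Delta$ on disconnected graphs with vertices of low valence. It then returns to connected, at least trivalent graphs through a long chain of auxiliary complexes, using several operators that delete a vertex. The two parities need separate arguments, and the even one also needs a description of the cohomology of the disconnected part.

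The purpose of this paper is to give a proof without these steps. We add to each graph an \emph{external vertex} $*$, to which hairs may be attached. This gives an exact sequence
$$
0\longrightarrow\EGC^+\longrightarrow\EGC\longrightarrow\HGC_{-1,n}\longrightarrow 0,
$$
where $\EGC^+$ is spanned by the graphs in which $*$ is not isolated. The middle complex is acyclic, because attaching a hair to $*$ can be undone by detaching an edge from $*$. The left complex is almost acyclic already for $\delta$, because splitting everything off $*$ can be undone by contracting an edge. So the cohomology of $\Delta$ is never needed. The parity of $n$ matters only in deciding whether a single generator squares to zero.

The ingredients have precedents. Splitting an external vertex is the differential of Kontsevich's graph operad \cite{K}, and the proof of Lemma \ref{lem:LV} is the argument of Lambrechts and Voli\'c \cite{LV}. Passing from all graphs to internally connected ones is due to \v Severa and Willwacher \cite{SW}. The hairless part of Proposition \ref{prop:plus} is the acyclicity result for even $m$, which is deduced from \cite{SW} in \cite[Proposition 1]{DGC2}. A homotopy that detaches edges from a chosen ordinary vertex is used in \cite[Subsections 6.1 and 7.1]{DGC3}, for $\Delta$ alone. Graphs with two kinds of legs at a special vertex are treated by related arguments in \cite{PW}. What is new here is the exact sequence above, which lets the method for even $m$ be applied to odd $m$. We prove everything we use.

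\subsection*{Structure of the paper}
Section \ref{sec:background} contains the definitions. In Section \ref{s:adding} we construct $\EGC$ and show that it is acyclic. In Section \ref{s:splitting} we compute the cohomology of $\EGC^+$, and in Section \ref{s:main} we deduce Theorem \ref{thm:main}. The routine verification that our operations are differentials is in Appendix \ref{app:signs}.

\section{Background and definitions}
\label{sec:background}

\subsection{General notation}
The ground field $\K$ has characteristic zero, and $n\in\Z$ is fixed. We write $S^k$ for the graded symmetric power. It commutes with taking cohomology.

\subsection{Graphs}
A graph has a finite set $I$ of \emph{internal} vertices, and possibly one \emph{external} vertex $*$. The set of all vertices is denoted by $V$. Each edge joins two different vertices, so there are no tadpoles, and multiple edges are allowed. Each hair is attached to one vertex. The \emph{half-edges} at a vertex are its hairs and the ends of edges at it, and their number is its \emph{valence}. A graph is \emph{admissible} if all internal vertices are at least $3$-valent. The numbers of internal vertices, edges and hairs are denoted by $v$, $e$ and $h$.

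To keep track of signs we write a graph as a monomial in the following graded commuting variables:
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Variable & Meaning & Degree\\
\hline
$\theta_x$, \ $x\in I$ & internal vertex & $n$\\
$\omega_{xy}=(-1)^n\omega_{yx}$, \ $x\neq y\in V$ & edge from $x$ to $y$ & $1-n$\\
$\eta_x$, \ $x\in V$ & hair at $x$ & $-n$\\
\hline
\end{tabular}
\end{center}
Every $\theta_x$ occurs exactly once, and monomials that differ by a renaming of the internal vertices are identified. Thus for even $n$, exchanging two edges gives a sign. For odd $n$, a sign comes from exchanging two internal vertices, exchanging two hairs or reversing an edge. Since $n(1-n)$ is even, each $\omega$ commutes with each $\theta$ and $\eta$.

\subsection{The differentials}
Let $x\in V$ and let $z$ be a new internal vertex. Let $\phi_x$ be the substitution $\omega_{xy}\mapsto\omega_{xy}+\omega_{zy}$, $\eta_x\mapsto\eta_x+\eta_z$. It sums over all ways of moving a set of half-edges from $x$ to $z$. Put
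$$
s_x\Gamma:=\theta_z\omega_{xz}\,\phi_x(\Gamma),\qquad
a_x\Gamma:=\theta_z\omega_{xz}\,\Gamma,\qquad
b_x\Gamma:=\theta_z\omega_{xz}\,\eta_z\frac{\partial\Gamma}{\partial\eta_x},
$$
where derivatives act from the left. The standard and the extra differential are
\begin{equation}
\label{def:diff}
\delta:=\frac12\sum_{x\in I}s_x+s_*-\sum_{x\in V}(a_x+b_x),
\qquad\qquad
\Delta:=\sum_{\substack{x,y\in V\\x\neq y}}\omega_{xy}\frac{\partial}{\partial\eta_x}.
\end{equation}
The term $s_*$ is omitted if there is no external vertex. Both operations have degree $1$. The operation $\Delta$ turns a hair at $x$ into an edge from $x$ to any other vertex, internal or external.

\begin{lemma}
\label{lem:diff}
\begin{enumerate}\item[]
\item For an admissible graph $\Gamma$, the element $\delta\Gamma$ is the sum of those terms of $\frac12\sum_{x\in I}s_x\Gamma+s_*\Gamma$ that are admissible. That is, $\delta$ either splits an internal vertex into two vertices that get at least two of its half-edges each, or moves at least two half-edges from $*$ to a new internal vertex joined to $*$.
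\item The span of the admissible graphs is preserved by $\delta$ and $\Delta$, and on it $\delta^2=\Delta^2=\delta\Delta+\Delta\delta=0$.
\end{enumerate}
\end{lemma}

Without $*$ these facts are well known \cite{DGC2,DGC3}. The general case is checked in Appendix \ref{app:signs}.

\subsection{Hairy graph complex}
The complex $\HGC_{-1,n}$ is spanned by the connected admissible graphs that have no external vertex and have $v\geq 1$, modulo the subcomplex spanned by the hairless ones. In particular, $\Delta$ vanishes on graphs with one hair.

This is the complex of \cite{DGC3}, where $b_x$ is written $h(x)e_x$. There all degrees are larger by $1$, and new vertices and edges are numbered last, which amounts to reading our monomials backwards. Neither convention affects the theorem.

\subsection{Splitting of complexes and spectral sequences}
Both $\delta$ and $\Delta$ preserve the \emph{weight}
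$$
f:=e+h-v.
$$
The weight $f$ part of a complex $C$ is denoted by $\mF^fC$. In an admissible graph $3v\leq 2e+h\leq 2f+2v$, so $v\leq 2f$ and $e+h\leq 3f$. Hence there are finitely many admissible graphs of each weight, and every admissible graph with an edge or a hair has $f\geq1$.

All our complexes therefore split into finite-dimensional subcomplexes, and all our spectral sequences converge. We work with the direct sum over $f$. In \cite{DGC3} the direct product is used. This makes no difference, since the cohomology is computed one weight at a time.

\subsection{Some simple graphs}
Drawing the external vertex in white, we put
$$
t:=\eta_*=\;
\begin{tikzpicture}[baseline=-.5ex]
\node[ext] (a) at (0,0) {};
\draw (a) -- (0,.35);
\end{tikzpicture}\;,\qquad
\tau:=\theta_x\omega_{*x}\eta_x^2=\;
\begin{tikzpicture}[baseline=-.5ex]
\node[ext] (a) at (0,0) {};
\node[int] (b) at (.6,0) {};
\draw (a) -- (b) (b) -- (.85,.2) (b) -- (.85,-.2);
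\end{tikzpicture}\;,\qquad
\sigma_3:=\theta_x\eta_x^3=\;
\begin{tikzpicture}[baseline=-.5ex]
\node[int] (a) at (0,0) {};
\draw (a) -- (90:.3) (a) -- (210:.3) (a) -- (330:.3);
\end{tikzpicture}\;.
$$
Their weights are $1$, $2$ and $2$. If $n$ is odd, then $t$ has odd degree and $\tau=\sigma_3=0$. If $n$ is even, then $t$ has even degree and $\tau$ has odd degree.

\section{Adding an external vertex}
\label{s:adding}

In this section we write $\HGC_{-1,n}$ as a quotient of an acyclic complex.

\subsection{The extended complex}
Call a graph with an external vertex \emph{internally connected} if $*$ has no hairs, and removing $*$ together with its edges leaves a non-empty connected graph. The vertex $*$ is allowed to be isolated.

The admissible internally connected graphs span a complex. Indeed, neither $\delta$ nor $\Delta$ puts a hair on $*$. Adding an edge or splitting an internal vertex keeps the internal part connected. When $*$ is split, the new vertex takes over at least two edges, and they join it to the old internal vertices.

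\begin{defi}
The \emph{extended complex} $\EGC$ is spanned by the admissible internally connected graphs, modulo the subcomplex spanned by the hairless graphs in which $*$ is isolated. The subspace $\EGC^+\subset\EGC$ is spanned by the graphs in which $*$ is not isolated.
\end{defi}

Neither $\delta$ nor $\Delta$ can isolate $*$, so $\EGC^+$ is a subcomplex. The quotient is spanned by connected hairy graphs with an isolated vertex $*$ next to them. In the quotient $*$ cannot be split, and attaching a hair to $*$ gives zero. Forgetting $*$ thus gives an exact sequence of complexes with the differential $\delta+\Delta$:
\begin{equation}
\label{eq:ses}
0\longrightarrow\EGC^+\longrightarrow\EGC\longrightarrow\HGC_{-1,n}\longrightarrow 0.
\end{equation}

\subsection{The differential $\delta+\Delta$}

\begin{prop}
\label{prop:acyclic}
The complex $\left(\EGC,\delta+\Delta\right)$ is acyclic.
\end{prop}
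\begin{proof}
Filter by the number of edges with both ends internal. This number goes up when an internal vertex is split, when $*$ is split, and when a hair is attached to an internal vertex. So the differential of the associated graded complex is the part $\Delta_*$ of $\Delta$ that attaches a hair to $*$. Let $\beta$ be the opposite operation:
$$
\Delta_*=\sum_{x\in I}\omega_{x*}\frac{\partial}{\partial\eta_x},\qquad\qquad
\beta:=\sum_{x\in I}\eta_x\frac{\partial}{\partial\omega_{x*}}.
$$
The operation $\beta$ preserves the valences of internal vertices, the edges between them, and the number
$$
\ell:=h+(\text{number of edges at }*).
$$
Hence it acts on $\EGC$. Both operations are odd derivations. Their anticommutator is therefore a derivation, and it fixes the variables $\eta_x$ and $\omega_{x*}$ and kills the others. So
$$
\left(\Delta_*\beta+\beta\Delta_*\right)\Gamma=\ell\,\Gamma .
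$$
The graphs with $\ell=0$ are exactly those we divided out. Thus $\left(\EGC,\Delta_*\right)$ is acyclic, and the claim follows.
\end{proof}

\section{Splitting the external vertex}
\label{s:splitting}

In this section the differential is $\delta$ alone. We compute $H\left(\EGC^+,\delta\right)$ by comparison with a larger complex, which is easier.

\subsection{Connected graphs}
Let $\fEGC$ be spanned by all connected admissible graphs with an external vertex of valence at least $1$. Here $*$ may carry hairs, and removing it may disconnect the graph. This space is closed under $\delta$.

\begin{lemma}
\label{lem:LV}
$H\left(\fEGC,\delta\right)$ is one-dimensional, spanned by the class of $t$.
\end{lemma}
\begin{proof}
Write $\fEGC=\K t\oplus U_1\oplus U_{\geq 2}$. Here $U_1$ is spanned by the graphs whose only half-edge at $*$ is the end of an edge, and $U_{\geq2}$ by those in which $*$ is at least $2$-valent. We have $\delta t=0$. Also $t$ is not a term of any $\delta\Gamma$, since it has no internal vertex. So $\K t$ is a direct summand of the complex.

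A $1$-valent external vertex has no admissible splitting, so $U_1$ is a subcomplex. The component $U_{\geq2}\to U_1$ of $\delta$ moves all half-edges of $*$ to the new vertex. It is an isomorphism, with inverse given by contracting the edge at $*$. This contraction creates no tadpole, because that edge is the only one at $*$. So $U_1\oplus U_{\geq2}$ is the mapping cone of an isomorphism, and is acyclic.
\end{proof}

\subsection{Internally connected graphs}
Consider the subcomplex
$$
P:=\K t\oplus\EGC^+\subset\fEGC.
$$
Graphs can be multiplied by gluing them at $*$, that is, by multiplying monomials with disjoint sets of internal vertices. Weights add under this product. Every graph in $\fEGC$ is uniquely a product of graphs in $P$. There is one factor $t$ for each hair at $*$, and one factor in $\EGC^+$ for each connected component left after removing $*$. So, as graded vector spaces,
\begin{equation}
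\label{eq:sym}
\fEGC=\bigoplus_{k\geq1}S^k(P).
\end{equation}

Splitting an internal vertex acts within one factor. So does splitting $*$, if all the half-edges that are moved belong to one factor. If they belong to $j\geq2$ factors, these factors merge into one. Hence $\delta$ does not increase $k$, and the part of $\delta$ that preserves $k$ is the differential of $S^k(P)$ induced from $P$.

\begin{prop}
\label{prop:plus}
The complex $\left(\EGC^+,\delta\right)$ is acyclic for odd $n$. For even $n$ its cohomology is one-dimensional, spanned by the class of $\tau$.
\end{prop}
\begin{proof}
The complex $P$ is the direct sum of the complexes $\K t$ and $\EGC^+$. So we have to show that $H(P)$ has the basis $t$ for odd $n$, and the basis $t,\tau$ for even $n$. We use induction on the weight $f$.

A product of two or more graphs has weight at least $2$. So $\mF^1P=\mF^1\fEGC$, and the case $f=1$ is given by Lemma \ref{lem:LV}.

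Let $f\geq2$ and $Q:=\fEGC/P$. By Lemma \ref{lem:LV} the complex $\mF^f\fEGC$ is acyclic, so the connecting map
\begin{equation}
\label{eq:conn}
H^{i}\left(\mF^fQ\right)\longrightarrow H^{i+1}\left(\mF^fP\right)
\end{equation}
is an isomorphism. Filter $Q$ by the number $k$ of factors. By \eqref{eq:sym}, the first page of the spectral sequence of $\mF^fQ$ is
$$
E_1=\mF^f\bigoplus_{k\geq2}S^k\big(H(P)\big).
$$
Since $k\geq 2$, only classes of $H(P)$ of weight less than $f$ occur here, and these are known by induction. There are three cases.
\begin{enumerate}
\item Let $n$ be odd. The only class available is $t$, which is odd. So $E_1=0$ and $H\left(\mF^fP\right)=0$.
\item Let $n$ be even and $f=2$. Then $E_1=\K t^2$. Since $\delta(t^2)=\tau$, the isomorphism \eqref{eq:conn} shows that $\tau$ is a basis of $H\left(\mF^2P\right)$.
\item Let $n$ be even and $f\geq3$. Since $\tau$ is odd, $E_1$ has the basis $t^f$, $t^{f-2}\tau$. By Lemma \ref{lem:diff}(1),
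$$
\delta\left(t^f\right)=\sum_{j=2}^f\binom fj\,\theta_z\omega_{*z}\,\eta_z^j\,\eta_*^{f-j}
=\binom f2\,t^{f-2}\tau+(\text{terms with fewer factors}).
$$
So the two classes cancel, $E_2=0$, and $H\left(\mF^fP\right)=0$.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of the main result}
\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:acyclic} and the exact sequence \eqref{eq:ses},
$$
H^i\left(\HGC_{-1,n},\delta+\Delta\right)\cong H^{i+1}\left(\EGC^+,\delta+\Delta\right).
$$
Filter $\EGC^+$ by the number of hairs, which $\delta$ preserves and $\Delta$ lowers. The first page of the spectral sequence is $H\left(\EGC^+,\delta\right)$. By Proposition \ref{prop:plus} it is zero for odd $n$ and one-dimensional for even $n$, so there are no further differentials. Hence $H\left(\HGC_{-1,n},\delta+\Delta\right)$ is zero for odd $n$ and one-dimensional for even $n$.

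For even $n$ the star $\sigma_3$ is non-zero. It is closed in $\HGC_{-1,n}$, because its vertex has no admissible splitting and there is no other vertex to attach a hair to. It is not exact, because it has no edges, while both $\delta$ and $\Delta$ create an edge. So it represents the class.
\end{proof}

\appendix

\section{Standard verifications}
\label{app:signs}

Here we prove Lemma \ref{lem:diff}. Half-edges are regarded as distinguishable, so the terms of $s_x\Gamma$ are indexed by the set $T$ of half-edges moved from $x$ to $z$.

\subsection{Low valences cancel}
Let $\Gamma$ be admissible. For internal $x$ we have $\theta_z\omega_{xz}\theta_x=\theta_x\omega_{zx}\theta_z$, so a set $T$ and its complement give the same term. Thus $\frac12s_x$ is a sum over unordered partitions of the half-edges at $x$ into two sets. At most one of the two sets has fewer than two elements, and if there is one we take it as $T$.

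With this choice, at every vertex including $*$, the non-admissible terms are those with $|T|\leq1$. The term with $T=\emptyset$ cancels against $a_x$. The terms where $T$ is one hair cancel against $b_x$. The terms where $T$ is one end of an edge subdivide that edge. If $\Gamma=\omega_{xy}\Gamma'$, then the two ends of this edge together contribute
$$
\theta_z\left(\omega_{xz}\omega_{zy}+\omega_{yz}\omega_{xz}\right)\Gamma'=0,
$$
because $\omega_{yz}\omega_{xz}=(-1)^n(-1)^{1-n}\omega_{xz}\omega_{zy}$. This proves (1). The operation $\Delta$ lowers no valence, so it also preserves admissibility.

\subsection{The squares}
The operation $\Delta$ is an odd derivation whose square vanishes on all variables. So $\Delta^2=0$ on all graphs, admissible or not.

By (1), a term of $\delta^2\Gamma$ is an admissible graph with an ordered pair of new edges, whose contraction gives back $\Gamma$. Contracting only one of them, whichever it is, gives an admissible graph without tadpoles. So the terms come in pairs that differ in the order of the new edges. The new edges form a forest. Choose a root in each of its trees, taking $*$ if the tree contains it. By the symmetry noted above, we may let the side containing the root keep the old name in each splitting. Each new edge then contributes the odd factor $\theta_z\omega_{xz}$, where $z$ is its end farther from the root. The two terms of a pair differ only in the order of these two factors, so they cancel. Hence $\delta^2=0$.

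\subsection{Anticommutation}
Here we work with all graphs. The map $\Delta\phi_x-\phi_x\Delta$ is a derivation along $\phi_x$. It sends $\eta_x$ to $\omega_{xz}+\omega_{zx}$ and kills all other variables. We have $\omega_{xz}(\omega_{xz}+\omega_{zx})=0$: for odd $n$ the bracket vanishes, and for even $n$ we have $\omega_{xz}^2=0$. Since $\theta_z\omega_{xz}$ is odd, it follows that
$$
\left(\Delta s_x+s_x\Delta\right)\Gamma=-\theta_z\omega_{xz}\left(\Delta\phi_x-\phi_x\Delta\right)\Gamma=0 .
$$

Let $R\Gamma:=\theta_z\eta_z\Gamma$ be the operation of adding a new vertex with one hair and no edges. The terms of $\Delta R\Gamma$ that are not in $R\Delta\Gamma$ attach the new hair to an old vertex, or an old hair to the new vertex. This gives the following identity (compare \cite[Section 2]{TZ}):
$$
\left(\Delta R-R\Delta\right)\Gamma=\sum_{x\in V}\left((-1)^n\theta_z\omega_{zx}\Gamma+\theta_z\eta_z\omega_{xz}\frac{\partial\Gamma}{\partial\eta_x}\right)=\sum_{x\in V}(a_x+b_x)\Gamma .
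$$
Since $\Delta^2=0$, the operator $\Delta R-R\Delta$ anticommutes with $\Delta$. By \eqref{def:diff} we conclude that $\delta\Delta+\Delta\delta=0$, which completes the proof of (2).\qed

\end{document}
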